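\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\A{\mathcal A}

\title{Resolution and amplitude growth of the localized solitons of the hyperbolic Nizhnik-Novikov-Veselov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-time behavior is determined for the $n$-soliton solutions of the hyperbolic Nizhnik-Novikov-Veselov equation which Zhou derived from the stationary Davey-Stewartson II equation. They obey a localization estimate which is uniform in time and has sharp exponents. For distinct velocities they split into exactly $n^2$ explicit breathers, which scatter elastically. The error is exponentially small on the whole plane outside a set of times of finite measure. The amplitude is governed by Diophantine approximation: it is either bounded or at least of order $t^2$ along a sequence of times, and the bounded case is characterized. Almost every soliton is global but unbounded, and its growth obeys a zero-one law.
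\end{abstract}

\section{Introduction}

The Nizhnik-Novikov-Veselov (NNV) equation \cite{Niz,VN} is an integrable extension of the KdV equation in which two space variables enter symmetrically. Its hyperbolic form has exponentially localized solutions, called dromions, which can be written as Pfaffians \cite{AN,Ohta}. Their phase shifts and changes of amplitude were computed by \"Unal \cite{Unal}. For the Davey-Stewartson (DS) equation such an analysis is due to Gilson and Nimmo \cite{GN}.

Zhou \cite{Zhou} obtained oscillating localized solutions of the hyperbolic NNV equation from the Darboux transformation of the stationary DSII equation. They depend on spectral parameters $\lambda_1,\dots,\lambda_n$. He proved that they decay exponentially at each fixed time, at an unspecified rate. Under a non-resonance condition, he also proved that they tend to zero in all moving frames except at most $n^2$. Their generic regularity was supported by a count of equations. The behavior in the $n^2$ remaining frames was shown only in figures. Thus it remained open whether all $n^2$ lumps are always present, what they are, whether their sum approximates the solution, and whether they stay bounded.

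This paper answers these four questions. All the lumps are present and explicit, and their sum approximates the solution with exponentially small error. The answer to the last question is usually no. If one ratio $\im\lambda_j/\re\lambda_j$ is irrational, the amplitude is at least of order $t^2$ along a sequence of times, for every choice of the phases. If two moduli $|\lambda_j|$ agree, it is exponentially large along an arithmetic progression. The method is to write the determinant of the Darboux transformation as a non-negative polynomial on a polydisc and to locate its zeros on the coordinate subspaces.

Related phenomena are known for other equations. The elliptic Novikov-Veselov equation has rational solutions which blow up in finite time \cite{TT} or in infinite time \cite{KM}. Periodic breathers of the DSII equation blow up for non-generic parameters and are large for nearby ones \cite{CGS}. For the cubic Szeg\H o equation, G\'erard and Grellier \cite{GG} proved that Baire-generic solutions have Sobolev norms which grow superpolynomially along one sequence of times and return along another. Theorem~\ref{thm:growth}(v) is modelled on their statement. We know of no earlier Diophantine growth law for exponentially localized NNV solitons.

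Section~\ref{s:expr} expresses the solutions by a tau function, and Section~\ref{s:lump} computes the single lumps. Localization and global existence are proved in Section~\ref{s:loc}. Section~\ref{s:time} gives the resolution into lumps, with a version for resonant velocities. Section~\ref{s:growth} treats the amplitude. The facts on determinants are collected in the Appendix.

\section{Soliton solutions and their tau function}\label{s:expr}

We consider
\begin{equation}\label{NNV}
u_t=u_{\xi\xi\xi}+u_{\eta\eta\eta}+3(uv)_\xi+3(uw)_\eta,\qquad v_\eta=u_\xi,\quad w_\xi=u_\eta .
\end{equation}
First we recall the construction of \cite[Sections 3, 4]{Zhou}. Put $x=\xi-\eta$, $y=\xi+\eta$ and $J=\operatorname{diag}(1,-1)$. Let $(\varphi_j,\psi_j)^T$ solve
\begin{equation}\label{lax}
\Phi_{xx}=\lambda^2J\Phi,\qquad \Phi_y=iJ\Phi_x,\qquad \Phi_t=16iJ\Phi_{xxx}
\end{equation}
with $\lambda=\lambda_j=\mu_j+i\nu_j$. Define
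\[
T=\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix},\qquad A_{jk}=\partial_x^{n-k}\varphi_j,\quad B_{jk}=\partial_x^{n-k}\psi_j\quad(1\le j,k\le n).
\]
Let $\alpha,\beta$ be the entries $1$ and $n+1$ of $-T^{-1}\partial_x^n\binom{\varphi}{-\bar\psi}$. Wherever $\det T\ne0$, a solution of (\ref{NNV}) is given by
\begin{equation}\label{uvw}
\begin{gathered}
u=8|\beta|^2+4(\alpha+\bar\alpha)_x,\\
v=8|\beta|^2-4i(\alpha-\bar\alpha)_x,\qquad w=8|\beta|^2+4i(\alpha-\bar\alpha)_x .
\end{gathered}
\end{equation}

We assume throughout that the $4n$ numbers $\pm\lambda_j,\pm i\bar\lambda_j$ are distinct. This is the hypothesis of \cite[Theorem 2]{Zhou} together with $\lambda_j\ne-\lambda_l$, which the Vandermonde argument there also needs. The solution does not change when $\lambda_j$ is replaced by $-\lambda_j$, or $(\lambda_j,\varphi_j,\psi_j)$ by $(-i\bar\lambda_j,-\bar\psi_j,\bar\varphi_j)$. So we normalize $\mu_j>|\nu_j|$. Put
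\[
p_j=2(1+i)\lambda_j=a_j+ib_j,\qquad q_j=-ip_j .
\]
Then the $p_j$ are distinct and $a_j,b_j>0$. Put also
\[
V_j=3b_j^2-a_j^2=8(\mu_j^2+4\mu_j\nu_j+\nu_j^2),\qquad
W_j=3a_j^2-b_j^2=8(\mu_j^2-4\mu_j\nu_j+\nu_j^2),
\]
\begin{equation}\label{XY}
\begin{aligned}
X_j&=p_j\xi+p_j^3t=p_j(\xi-V_jt)+2ib_j|p_j|^2t,\\
Y_j&=q_j\eta+q_j^3t=q_j(\eta-W_jt)-2ia_j|p_j|^2t .
\end{aligned}
\end{equation}
We have $(X_j-Y_j)/2=\lambda_j(x+iy)+16i\lambda_j^3t$ and $(X_j+Y_j)/2=\lambda_j(ix+y)-16\lambda_j^3t$. Hence the solutions of (\ref{lax}) used in \cite{Zhou} are
\[
\varphi_j=\sum_{s=\pm}c_j^{s,-s}e^{s(X_j-Y_j)/2},\qquad
\psi_j=\sum_{s=\pm}c_j^{s,s}e^{s(X_j+Y_j)/2},
\]
where $c=(c_j^{sr})\in(\mathbb C\setminus\{0\})^{4n}$ contains all amplitudes and phases.

``Almost every'' refers to Lebesgue measure. The letters $C,\kappa$ denote positive constants which may depend on $\lambda$ and $c$, but not on $Z=(\xi,\eta)$ or $t$. We write $f\asymp g$ for $\kappa g\le f\le Cg$.

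\begin{lemma}\label{lem:tau}
With $\tau=\det T$,
\[
u=2(\log\tau)_{\xi\eta},\qquad v=2(\log\tau)_{\xi\xi},\qquad w=2(\log\tau)_{\eta\eta}.
\]
\end{lemma}

\begin{proof}
This is the usual double Wronskian computation. The first $n$ columns of $T$ are holomorphic in $x+iy$ and the others are antiholomorphic. By conjugation, the entries $1$ and $n+1$ of $-T^{-1}\partial_x^n\binom{\psi}{\bar\varphi}$ are $-\bar\beta,\bar\alpha$. With $\partial=(\partial_x-i\partial_y)/2$, differentiation by columns gives
\[
\partial\tau=-\alpha\tau,\qquad \bar\partial\tau=-\bar\alpha\tau,\qquad \partial\bar\partial\tau=(|\alpha|^2+|\beta|^2)\tau .
\]
So $4|\beta|^2=(\partial_x^2+\partial_y^2)\log\tau$, $\alpha+\bar\alpha=-(\log\tau)_x$ and $\alpha-\bar\alpha=i(\log\tau)_y$. Insert these in (\ref{uvw}) and use $\partial_\xi=\partial_y+\partial_x$, $\partial_\eta=\partial_y-\partial_x$.
\end{proof}

For a row $h=(A\,|\,B)\in\mathbb C^n\oplus\mathbb C^n$ put $h^\sharp=(-\bar B\,|\,\bar A)$. Let $D(h_1,\dots,h_n)$ be the determinant with rows $h_1,\dots,h_n,h_1^\sharp,\dots,h_n^\sharp$. It is always non-negative \cite[Lemma 2]{Zhou}. Let $e(p)=(1,p,\dots,p^{n-1})$ and
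\[
E_j^{s,-s}=(e(sp_j)\,|\,0),\qquad E_j^{s,s}=(0\,|\,e(sp_j)).
\]
Multiply the columns of $T$ containing $\partial_x^k$ by $(2+2i)^k$ in the first block and by $(2-2i)^k$ in the second, and reverse the order of columns in both blocks. Dropping a positive constant factor, we get
\begin{equation}\label{rows}
\tau=D(h_1,\dots,h_n),\qquad h_j=\sum_{s,r=\pm}c_j^{sr}e^{(sX_j+rY_j)/2}E_j^{sr}.
\end{equation}

Choose any signs $s_k,r_k$ $(k=1,\dots,n)$ and put $z_k=e^{-s_kX_k}$, $\zeta_k=e^{-r_kY_k}$. After $h_k$ is divided by $e^{(s_kX_k+r_kY_k)/2}$, its four exponentials become $1,z_k,\zeta_k,z_k\zeta_k$. Therefore
\begin{equation}\label{F}
\tau=\exp\Big(\sum_k(s_k\re X_k+r_k\re Y_k)\Big)F(z,\zeta),
\end{equation}
where $F$ is a polynomial in $z,\bar z,\zeta,\bar\zeta$ which is non-negative on all of $\mathbb C^{2n}$. There is one such polynomial for each choice of signs.

\section{Single lumps}\label{s:lump}

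Fix the signs and a pair $(j,l)$. We compute $F$ when $z_k=0$ for $k\ne j$ and $\zeta_k=0$ for $k\ne l$. For a polynomial $P$ write $P^*(p)=\overline{P(\bar p)}$. Put
\begin{equation}\label{dress}
\begin{gathered}
\sigma_k=s_ka_k-ir_kb_k,\qquad P(p)=\prod_{k\ne j,l}(p-\sigma_k),\\
\hat c_m^{s,-s}=P(sp_m)c_m^{s,-s},\qquad \hat c_m^{s,s}=P^*(sp_m)c_m^{s,s}\qquad(m=j,l).
\end{gathered}
\end{equation}
None of the $\hat c_m^{sr}$ vanishes. For $j=l$ define
\begin{equation}\label{diag}
\begin{gathered}
\tau_{jj}=|\hat c_j^{+-}\hat c_j^{-+}|\,|\cosh\Theta_1|^2+|\hat c_j^{++}\hat c_j^{--}|\,|\cosh\Theta_2|^2,\\
e^{2\Theta_1}=\frac{\hat c_j^{+-}}{\hat c_j^{-+}}e^{X_j-Y_j},\qquad
e^{2\Theta_2}=\frac{\hat c_j^{++}}{\hat c_j^{--}}e^{X_j+Y_j}.
\end{gathered}
\end{equation}
For $j\ne l$ write $r=r_j$, $s=s_l$, $\varepsilon=rs$, and define
\begin{equation}\label{off}
\begin{gathered}
\tau_{jl}=M\cosh\Lambda_1+N\cosh\Lambda_2-4a_jb_l\sin\Lambda_3,\\
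M=|p_j^2-p_l^2|,\quad N=|p_j^2-\bar p_l^2|,\quad
g_1=\frac{\hat c_j^{r,r}}{\hat c_j^{-r,r}}e^{rX_j},\quad
g_2=\frac{\hat c_l^{s,s}}{\hat c_l^{s,-s}}e^{sY_l},\\
e^{\Lambda_1}=\Big|\frac{p_j-\varepsilon p_l}{p_j+\varepsilon p_l}\,g_1g_2\Big|,\quad
e^{\Lambda_2}=\Big|\frac{p_j-\varepsilon\bar p_l}{p_j+\varepsilon\bar p_l}\,\frac{g_1}{g_2}\Big|,\quad
\Lambda_3=\arg(\varepsilon g_1\bar g_2).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:face}
If $z_k=0$ for $k\ne j$ and $\zeta_k=0$ for $k\ne l$, then $F$ is a positive constant times $|z_j\zeta_l|\,\tau_{jl}$. For $j\ne l$ we have $M+N\ge4a_jb_l$, with equality if and only if $|p_j|=|p_l|$ and $a_j>a_l$.
\end{lemma}

We call $(j,l)$ \emph{critical} in the case of equality.

\begin{proof}
Each row with $k\ne j,l$ is a non-zero constant multiple of $(e(\sigma_k)|0)$ or of $(e(\sigma_k)|0)^\sharp$. By Lemma~\ref{lem:red}, these rows can be removed if $c$ is replaced by $\hat c$. For $j=l$ the remaining determinant has order two and gives (\ref{diag}).

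For $j\ne l$ put $A=-rp_j$ and $B=sp_l$. The two remaining rows are multiples of $(1,A\,|\,g_1,-g_1A)$ and $(1,B\,|\,g_2,g_2B)$. The squared moduli of the factors are constants times $|z_j/g_1|$ and $|\zeta_l/g_2|$. Laplace expansion along the first two columns shows that $D$ of these two vectors is
\begin{multline*}
|A-B|^2+|A+\bar B|^2|g_1|^2+|A-\bar B|^2|g_2|^2\\
+|A+B|^2|g_1g_2|^2+8\re A\,\im B\,\im(g_1\bar g_2).
\end{multline*}
This equals $2|g_1g_2|\tau_{jl}$.

Finally, $M=|(p_j-p_l)(\bar p_j+\bar p_l)|$ and $N=|(p_j-\bar p_l)(\bar p_j+p_l)|$. With $\Delta=|p_j|^2-|p_l|^2$ this gives
\[
M^2=\Delta^2+4(a_jb_l-a_lb_j)^2,\qquad N^2=\Delta^2+4(a_jb_l+a_lb_j)^2 .
\]
So $M+N\ge4\max(a_jb_l,a_lb_j)$, with equality exactly for $\Delta=0$. When $\Delta=0$, the maximum is $a_jb_l$ exactly when $a_j>a_l$.
\end{proof}

We call $u_{jl}=2(\log\tau_{jl})_{\xi\eta}$ a \emph{lump}. Its \emph{centre} $Z_{jl}(t)$ is the point where $\re\Theta_1=\re\Theta_2=0$, respectively $\Lambda_1=\Lambda_2=0$. By (\ref{XY}), $Z_{jl}(t)=(V_jt,W_lt)+\text{const}$. Seen from its centre, $u_{jj}$ is quasi-periodic in $t$, and $u_{jl}$ is periodic for $j\ne l$.

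Put $\delta_{jl}(t)=\tau_{jl}(Z_{jl}(t),t)$. Again by (\ref{XY}),
\begin{align}
\delta_{jj}&=K_1\cos^2(32\mu_j|\lambda_j|^2t+\phi_1)+K_2\cos^2(32\nu_j|\lambda_j|^2t+\phi_2),\label{djj}\\
\delta_{jl}&=M+N-4a_jb_l\sin\big(2(rb_j|p_j|^2+sa_l|p_l|^2)t+\phi_3\big)\quad(j\ne l).\label{djl}
\end{align}
Here $K_1,K_2>0$ are the coefficients in (\ref{diag}), and $\phi_1,\phi_2,\phi_3$ are the values of $\im\Theta_1,\im\Theta_2,\Lambda_3$ at the centre for $t=0$.

\begin{lemma}\label{lem:quad}
For each fixed $R$, $\tau_{jl}\asymp\delta_{jl}(t)+|Z-Z_{jl}(t)|^2$ on $|Z-Z_{jl}(t)|\le R$, uniformly in $t$.
\end{lemma}

\begin{proof}
Write $\tau_{jl}=H+S$. For $j=l$ take $H=\sum K_m\sinh^2\re\Theta_m$ and $S=\sum K_m\cos^2\im\Theta_m$. For $j\ne l$ take
\begin{align*}
H&=M(\cosh\Lambda_1-1)+N(\cosh\Lambda_2-1),\\
S&=(M+N-4a_jb_l)+8a_jb_l\cos^2(\Lambda_3/2+\pi/4).
\end{align*}
In both cases $H\asymp|Z-Z_{jl}|^2$. Moreover $\sqrt S$ is Lipschitz in $Z$, uniformly in $t$, and equals $\sqrt{\delta_{jl}}$ at the centre. Thus $S\le2\delta_{jl}+CH$ and $\delta_{jl}\le2S+CH$, which proves the lemma.
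\end{proof}

\section{Localization and global existence}\label{s:loc}

\begin{theorem}\label{thm:loc}
There are $R,C$ such that, for all $t\in\mathbb R$ and all $Z$ outside the squares $\{|\xi-V_jt|\le R,\ |\eta-W_lt|\le R\}$, $1\le j,l\le n$, we have $\tau>0$ and
\begin{equation}\label{loc}
|u|\le C\sum_{j,l}e^{-a_j|\xi-V_jt|-b_l|\eta-W_lt|}.
\end{equation}
The exponents $a=\min a_j$ and $b=\min b_l$ are sharp: for every $t$,
\[
0<\limsup_{\xi,\eta\to+\infty}e^{a\xi+b\eta}|u|<\infty .
\]
\end{theorem}

\begin{proof}
Step 1: The upper bound.

At each point use the \emph{natural signs} $s_k=\sgn(\xi-V_kt)$, $r_k=\sgn(\eta-W_kt)$, with $\sgn0=1$. Then
\[
|z_k|=e^{-a_k|\xi-V_kt|},\qquad |\zeta_k|=e^{-b_k|\eta-W_kt|},
\]
so $(z,\zeta)$ lies in the closed unit polydisc. Write $|z|=\max|z_k|$ and $|\zeta|=\max|\zeta_k|$. On $F$, the derivative $\partial_\xi$ acts as a linear vector field in $z,\bar z$, and $\partial_\eta$ as a linear vector field in $\zeta,\bar\zeta$. By Lemma~\ref{lem:tau} and (\ref{F}),
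\[
u=G/F^2,\qquad G=2(FF_{\xi\eta}-F_\xi F_\eta),
\]
and $G$ is a polynomial. Since $F\ge0$ on $\mathbb C^{2n}$, Taylor's formula in the direction $-\nabla F$ gives $|\nabla F|^2\le CF$ on the polydisc. Hence, on the polydisc,
\begin{equation}\label{G}
|G|\le C|z||\zeta|,\qquad |G|\le CF .
\end{equation}

By Lemma~\ref{lem:pos}, $F>0$ when $z=0$ or $\zeta=0$. By compactness, $F\ge\kappa$ when $\min(|z|,|\zeta|)$ is small enough, for each of the finitely many choices of signs. Outside the squares, either all $|\xi-V_jt|$ or all $|\eta-W_lt|$ exceed $R$. For large $R$ we therefore have $F\ge\kappa$ there, and (\ref{G}) gives (\ref{loc}).

Step 2: Sharpness.

Take all signs positive. By Lemma~\ref{lem:face}, $F$ has no linear terms, and its part which is bilinear in $(z,\bar z)$ and $(\zeta,\bar\zeta)$ is $\sum\re(A_{jl}z_j\zeta_l+B_{jl}z_j\bar\zeta_l)$ with $(A_{jl},B_{jl})\ne(0,0)$ for every $j,l$. Indeed, these terms come from $\cos2\im\Theta_m$ in (\ref{diag}) and from $\sin\Lambda_3$ in (\ref{off}). Thus
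\[
u=\frac2{F(0)}\sum_{j,l}\re\big(A_{jl}p_jq_lz_j\zeta_l+B_{jl}p_j\bar q_lz_j\bar\zeta_l\big)+O\big(|z||\zeta|(|z|+|\zeta|)\big).
\]
As $\xi,\eta\to+\infty$, the function $e^{a\xi+b\eta}u$ is therefore a trigonometric polynomial plus $o(1)$. The frequencies are $(\pm b_j,\pm a_l)$ with $a_j=a$ and $b_l=b$. They are distinct because the $p_k$ are distinct. So this trigonometric polynomial is non-zero and does not tend to zero.
\end{proof}

Call $t$ a \emph{singular time} if $\tau(\cdot,t)$ has a zero, and call the solution \emph{global} if it has no singular time. By Theorem~\ref{thm:loc}, the analytic function $\tau(\cdot,t)$ vanishes identically on no line. So $v=2(\log\tau)_{\xi\xi}$ is really singular at a zero of $\tau$. Define the \emph{amplitude}
\[
\A(t)=\sup_Z|u(Z,t)|,\qquad\text{with $\A(t)=\infty$ at singular times.}
\]
At other times Lemma~\ref{lem:tau} gives
\begin{equation}\label{rect}
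\int_{\xi_0}^{\xi_1}\!\!\int_{\eta_0}^{\eta_1}u\,d\eta\,d\xi
=2\log\frac{\tau(\xi_0,\eta_0)\,\tau(\xi_1,\eta_1)}{\tau(\xi_0,\eta_1)\,\tau(\xi_1,\eta_0)} .
\end{equation}

\begin{theorem}\label{thm:global}
For fixed $\lambda$, the set of $c$ for which the solution is not global has measure zero and is of first category. If $t_*$ is a singular time for $c_*$, then $\A(t)\to\infty$ as $(t,c)\to(t_*,c_*)$.
\end{theorem}

\begin{proof}
Let $\mathcal Z$ be the closed set of $c$ for which $\tau(0,0,0)=0$. In the notation of Lemma~\ref{lem:rank}, each $c\in\mathcal Z$ satisfies $D_{k-1}\ne0$ and $Lc_k=0$ for some $k$. Since $L$ has complex rank two, $\mathcal Z$ is contained in $n$ submanifolds of real codimension four.

By (\ref{rows}), translations in $(\xi,\eta,t)$ act smoothly on $c$. The set in question is the image of $\mathbb R^3\times\mathcal Z$ under this action, so it has measure zero. It is also $\sigma$-compact, hence of first category.

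Now let $\tau(\xi_0,\eta_0,t_*)=0$ for $c_*$. Choose $\xi_1,\eta_1$ so that $\tau(\xi_1,\eta_0,t_*)$ and $\tau(\xi_0,\eta_1,t_*)$ are positive. The quotient in (\ref{rect}) tends to zero as $(t,c)\to(t_*,c_*)$, which proves the last statement.
\end{proof}

\section{Resolution into lumps as $t\to\infty$}\label{s:time}

We treat $t\to+\infty$. The substitution $(\xi,\eta,t)\to(-\xi,-\eta,-t)$, $c^{sr}_j\to c_j^{-s,-r}$ gives the results for $t\to-\infty$.

Let $(V,W)$ run over the distinct pairs among the $(V_j,W_l)$. For each of them put
\begin{equation}\label{signs}
s_k=\sgn(V-V_k)\ \text{ if }V_k\ne V,\qquad r_k=\sgn(W-W_k)\ \text{ if }W_k\ne W .
\end{equation}
In (\ref{rows}), delete from $h_k$ the terms with $s\ne s_k$ if $V_k\ne V$, and those with $r\ne r_k$ if $W_k\ne W$. This amounts to setting the corresponding $z_k,\zeta_k$ equal to zero. Call the resulting determinant $\tau_{VW}$ and put $u_{VW}=2(\log\tau_{VW})_{\xi\eta}$. Since the shortened rows still come from solutions of (\ref{lax}), $\tau_{VW}$ gives an exact solution of (\ref{NNV}).

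Let $2\chi$ be the smallest non-zero number among the $a_k|V_j-V_k|$ and $b_k|W_j-W_k|$. For $n=1$ put $\chi=1$. The first theorem needs neither a non-resonance condition nor global existence.

\begin{theorem}\label{thm:res}
For all $\lambda$ and $c$ there is $\chi'>0$ such that, for large $t$,
\[
\Big|u-\sum_{(V,W)}u_{VW}\Big|\le Ce^{-\chi t/2}
\]
outside a subset of the plane of area at most $Ce^{-\chi't}$. No term of the sum fades: for every $t$, $|u_{VW}|\ge\kappa$ on a disc of radius $\kappa$ within distance $C$ of $(Vt,Wt)$.
\end{theorem}

\begin{proof}
Step 1: A pointwise estimate.

Let $\tilde\tau$ be the value of $F$ with the natural signs. Let $\tilde\tau_{VW}$ be the value of $F$ obtained by using the signs (\ref{signs}) and zero for the deleted variables, and the natural signs for the others. Step 1 of Theorem~\ref{thm:loc} applies to it. So $\tilde\tau_{VW}\ge\kappa$ and $|u_{VW}|\le C|z||\zeta|$ outside the square about $(Vt,Wt)$, where only the surviving variables enter $|z|$ and $|\zeta|$.

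Let $\Omega_{VW}$ be the set of $Z$ for which $Vt$ is nearest to $\xi$ among the $V_kt$, and $Wt$ is nearest to $\eta$ among the $W_kt$. These cells cover the plane. In $\Omega_{VW}$ the signs (\ref{signs}) are the natural ones, and the deleted variables have modulus at most $e^{-\chi t}$. Setting them to zero changes $F$ and $G$ by $O(e^{-\chi t})$. In particular,
\begin{equation}\label{close}
|\tilde\tau-\tilde\tau_{VW}|\le C_0e^{-\chi t}\quad\text{in }\Omega_{VW}.
\end{equation}
If $\tilde\tau_{VW}\ge2C_0e^{-\chi t}$, then $\tilde\tau\asymp\tilde\tau_{VW}$, and the second bound in (\ref{G}) gives $|u-u_{VW}|\le Ce^{-\chi t}\tilde\tau_{VW}^{-2}$.

For any other pair $(V',W')$, either all its surviving $z_k$ or all its surviving $\zeta_k$ have modulus at most $e^{-\chi t}$ in $\Omega_{VW}$. So $u_{V'W'}=O(e^{-\chi t})$ there for large $t$. Altogether,
\begin{equation}\label{point}
\Big|u-\sum u_{V'W'}\Big|\le Ce^{-\chi t}\,\tilde\tau_{VW}^{-2}
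\quad\text{in }\Omega_{VW}\cap\{\tilde\tau_{VW}\ge2C_0e^{-\chi t}\}.
\end{equation}

Step 2: The set where $\tilde\tau_{VW}$ is small.

By (\ref{XY}), up to factors common to a whole row, the rows of $\tau_{VW}(Z+(Vt,Wt),t)$ are those of $\tau_{VW}(Z,0)$ with the $c_k^{sr}$ multiplied by numbers of modulus one. Thus it suffices to study the functions $f_c=\tau_{VW}(\cdot,0)$ for $c$ in a compact torus. On the square $[-R,R]^2$ they are comparable to the corresponding $\tilde\tau_{VW}$.

Each $f_c$ is analytic and positive far away. So at every $(c,Z)$ some derivative $\partial_\xi^mf_c$, $m\ge0$, is non-zero. Cover the product of the torus and the square by finitely many boxes, on each of which one such derivative is bounded away from zero. We use the standard estimate $|\{|f|\le\epsilon\}|\le C_m\epsilon^{1/m}$, valid on an interval where the real function $f$ satisfies $|f^{(m)}|\ge1$, $m\ge1$ (see \cite{CCW}). It shows that $\{\tilde\tau_{VW}<\epsilon\}$ has area at most $C\epsilon^{1/m_0}$ for small $\epsilon$ and some $m_0$. Now take $\epsilon=e^{-\chi t/4}$ and apply (\ref{point}).

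Step 3: The terms do not fade.

Lemma~\ref{lem:face} holds for all signs. Hence Step 2 of Theorem~\ref{thm:loc} applies to $u_{VW}$, with $j$ restricted to $V_j=V$ and $l$ to $W_l=W$. So for every $c$ in the torus there is a point where $f_c>0$ and $u_{VW}(\cdot,0)\ne0$. Continuity and compactness of the torus finish the proof.
\end{proof}

\emph{From now on, except in the Appendix, the $V_j$ are distinct and the $W_j$ are distinct.} This is the non-resonance condition of \cite[Theorem 3]{Zhou}. Then there are exactly $n^2$ terms, and by Lemma~\ref{lem:face} the term $u_{V_jW_l}$ is the lump $u_{jl}$ with the signs (\ref{signs}). Put
\[
\delta(t)=\min_{j,l}\delta_{jl}(t).
\]

\begin{theorem}\label{thm:unif}
If $t$ is large and $\delta(t)\ge Ce^{-\chi t}$, then $t$ is not singular and
\begin{equation}\label{unif}
\sup_Z\Big|u-\sum_{j,l=1}^nu_{jl}\Big|\le\frac{Ce^{-\chi t}}{\delta(t)^2},\qquad \A(t)\le\frac C{\delta(t)}.
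\end{equation}
In particular, the error is $O(e^{-\chi t/2})$ on the whole plane outside a set of times whose part in $[t,\infty)$ has measure $O(e^{-\chi t/8})$.

The lumps for $t\to-\infty$ differ from those for $t\to+\infty$ only by constants added to $\Theta_1,\Theta_2$ or to $\Lambda_1,\Lambda_2,\Lambda_3$.
\end{theorem}

\begin{proof}
Step 1: The estimates.

Lemmas~\ref{lem:face} and \ref{lem:quad} give $\tilde\tau_{V_jW_l}\ge\kappa\delta(t)$ in the square about $(V_jt,W_lt)$. The same holds outside it, since $\delta$ is bounded. So (\ref{unif}) follows from (\ref{close}), (\ref{point}) and the bound $|u|\le C/\tilde\tau$ given by (\ref{G}).

Step 2: The exceptional times.

If $j\ne l$ and $(j,l)$ is not critical, then $\delta_{jl}\ge\kappa$. If it is critical, then $a_j>a_l$ and $b_j<b_l$, so $V_j<V_l$ and $W_l<W_j$. By (\ref{signs}), $r=s=-1$, and the frequency in (\ref{djl}) is non-zero. Since also $\mu_j>0$, every $\delta_{jl}$ is bounded below by some $\kappa\cos^2(\omega t+\phi)$ with $\omega\ne0$. Hence, for every interval $I$ of length one,
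\begin{equation}\label{meas}
|\{t\in I:\delta(t)<\epsilon\}|\le C\sqrt\epsilon .
\end{equation}
The set $\{\delta(t)<e^{-\chi t/4}\}$ therefore has the stated property.

Step 3: The scattering.

Mark quantities for $t\to\pm\infty$ by $\pm$, and let $P,\sigma_k,r,s$ refer to $+\infty$. For $t\to-\infty$ all signs (\ref{signs}) are reversed, so $P(p)$ becomes $\pm P(-p)$. For $j=l$, the coefficients $K_1,K_2$ are unchanged, and modulo $\pi i$,
\[
\Theta_1^+-\Theta_1^-=\sum_{k\ne j}\log\frac{p_j-\sigma_k}{p_j+\sigma_k},\qquad
\Theta_2^+-\Theta_2^-=\sum_{k\ne j}\log\frac{p_j-\bar\sigma_k}{p_j+\bar\sigma_k}.
\]
For $j\ne l$, the numbers $M,N,\varepsilon$ are unchanged, and
\[
g_1^+g_1^-=\frac{c_j^{++}c_j^{--}}{c_j^{+-}c_j^{-+}}\Big(\frac{P^*(rp_j)}{P(-rp_j)}\Big)^2,\qquad
g_2^+g_2^-=\frac{c_l^{++}c_l^{--}}{c_l^{+-}c_l^{-+}}\Big(\frac{P^*(sp_l)}{P(sp_l)}\Big)^2 .
\]
So each $\Lambda_m^++\Lambda_m^-$ is an explicit constant. It remains to note that (\ref{off}) is invariant under $(\Lambda_1,\Lambda_2,\Lambda_3)\to(-\Lambda_1,-\Lambda_2,\pi-\Lambda_3)$.
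\end{proof}

\section{Growth of the amplitude}\label{s:growth}

The bound on $\A$ in (\ref{unif}) is sharp. Thus the amplitude is determined, up to constant factors and exponentially small corrections to $1/\A$, by the trigonometric functions (\ref{djj}) and (\ref{djl}).

\begin{theorem}\label{thm:lower}
For all large $t$,
\begin{equation}\label{lower}
\A(t)\ge\frac{\kappa}{\delta(t)+e^{-\chi t}} .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $t$ is not singular. Choose $(j,l)$ with $\delta_{jl}(t)=\delta(t)$. Put $\epsilon^2=\delta(t)+e^{-\chi t}$ and $\ell=K\epsilon$, where $K$ is a large constant.

Suppose $\ell\le1$, and consider the square $Z_{jl}(t)+[0,\ell]^2$. Use the signs (\ref{signs}) and $s_j=r_l=1$. By (\ref{F}) and Lemma~\ref{lem:face}, on this square $\tau$ equals $\tau_{jl}+O(e^{-\chi t})$ times the exponential of an affine function. The exponential cancels in (\ref{rect}). By Lemma~\ref{lem:quad}, the other factor is at most $C\epsilon^2$ at $Z_{jl}$, at most $C\ell^2$ at the opposite corner, and at least $\kappa\ell^2-C\epsilon^2$ at the two remaining corners. These constants do not depend on $K$. For large $K$, the quotient in (\ref{rect}) is therefore at most $C/K^2\le e^{-1}$. Hence $\A(t)\ge2/\ell^2$, which is (\ref{lower}).

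If $\ell>1$, then $\delta(t)\ge1/(2K^2)$ for large $t$. So $u=u_{11}+O(e^{-\chi t})$ in $\Omega_{V_1W_1}$, and $\A(t)\ge\kappa$ by Theorem~\ref{thm:res}.
\end{proof}

Put $\varrho_j=\nu_j/\mu_j$, and let $\|\cdot\|$ be the distance to the nearest integer. Let $t_{j0}<t_{j1}<\cdots$ be the non-negative zeros of the first cosine in (\ref{djj}). They form an arithmetic progression. At $t_{jm}$ the square of the second cosine is $\sin^2\pi(m\varrho_j-\gamma_j)$, where
\[
\gamma_j=\tfrac12-\tfrac1\pi\big(32\nu_j|\lambda_j|^2t_{j0}+\phi_2\big)\in\mathbb R/\mathbb Z .
\]

\begin{theorem}\label{thm:growth}
The following hold as $t\to+\infty$. In {\rm(iv)} and {\rm(v)}, $\Psi:[0,\infty)\to[1,\infty)$ is any non-decreasing function.
\begin{enumerate}
\item[\rm(i)] For all $\lambda$ and $c$, $0<\liminf\A(t)<\infty$.

\item[\rm(ii)] If $|\lambda_j|=|\lambda_l|$ for some $j\ne l$, then for every $c$, $\A(t)\ge\kappa e^{\chi t}$ along an arithmetic progression.

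\item[\rm(iii)] $\limsup\A(t)<\infty$ if and only if the $|\lambda_j|$ are distinct and, for every $j$, $\varrho_j$ is rational and $\gamma_j\notin\mathbb Z+\varrho_j\mathbb Z$. In every other case
\[
\limsup t^{-2}\A(t)>0 .
\]

\item[\rm(iv)] For almost every $(\lambda,c)$ the solution is global,
\[
\sup_Z\Big|u-\sum u_{jl}\Big|=O(t^5e^{-\chi t}),
\]
and
\[
\limsup\frac{\A(t)}{\Psi(t)^2}=
\begin{cases}0&\text{if }\int_0^\infty dt/\Psi(t)<\infty,\\[2pt]
\infty&\text{if }\int_0^\infty dt/\Psi(t)=\infty .\end{cases}
\]

\item[\rm(v)] Fix $\lambda$ with some $\varrho_j$ irrational. Then the $c$ for which the solution blows up at a finite time are dense. For a residual set of $c$, the solution is global and $\limsup\A(t)/\Psi(t)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1: Parts (i) and (ii).

The lower bound in (i) follows from (\ref{lower}). By (\ref{meas}), every unit interval contains a time with $\delta\ge\kappa$, so (\ref{unif}) gives the upper bound. In (ii), one of the pairs $(j,l)$, $(l,j)$ is critical. Its function (\ref{djl}) has non-zero frequency and so vanishes along an arithmetic progression. Apply (\ref{lower}).

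Step 2: Part (iii).

By (ii) we may assume that the moduli are distinct, so that $\delta\asymp\min_j\delta_{jj}$. Let $t$ be large and let $t_{jm}$ be the zero nearest to $t$. The first cosine in (\ref{djj}) has modulus at least $\kappa|t-t_{jm}|$, and the second differs from its value at $t_{jm}$ by at most $C|t-t_{jm}|$. Hence
\begin{equation}\label{dioph}
\delta_{jj}(t)\ge\kappa\|m\varrho_j-\gamma_j\|^2,\qquad \delta_{jj}(t_{jm})\le C\|m\varrho_j-\gamma_j\|^2 .
\end{equation}
If $\varrho_j$ is rational, $\|m\varrho_j-\gamma_j\|$ is periodic in $m$. It has a positive lower bound when $\gamma_j\notin\mathbb Z+\varrho_j\mathbb Z$, and otherwise vanishes infinitely often. If $\varrho_j$ is irrational, then for every $\gamma_j$ there are infinitely many $m>0$ with $\|m\varrho_j-\gamma_j\|<3/m$ \cite[Theorem 440]{HW}. Since $t_{jm}\asymp m$, (iii) follows from (\ref{unif}) and (\ref{lower}).

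Step 3: Part (iv).

For almost every $(\lambda,c)$ the moduli are distinct and, by Theorem~\ref{thm:global}, the solution is global. Multiplying $c_j^{++}$ by $e^{2\pi i\theta}$ leaves the $t_{jm}$ unchanged and replaces $\gamma_j$ by $\gamma_j-\theta$. By Fubini's theorem, a null set of $(\varrho_j,\gamma_j)$ therefore corresponds to a null set of $(\lambda,c)$. We now use the classical argument for inhomogeneous approximation \cite[Chapter VII]{Cas}. Let $K\ge2$ run over the integers.

Suppose the integral converges. Replacing $\Psi$ by $\min(\Psi,1+t^2)$, we may assume $\Psi\le1+t^2$. By the Borel-Cantelli lemma, for almost every $\gamma_j$ and every $K$ we have $\|m\varrho_j-\gamma_j\|\ge K/\Psi(m/K)$ for large $m$. For large $K$ we have $m/K\le t$ in (\ref{dioph}). Hence $\delta(t)\Psi(t)^2\to\infty$, and (\ref{unif}) gives $\A=o(\Psi^2)$. The choice $\Psi=1+t^{5/4}$ in (\ref{unif}) gives the error estimate.

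Suppose the integral diverges. Put $\epsilon_m=1/(K\Psi(Km))$ and keep only those $m$ with $\epsilon_m\ge m^{-2}$. Then $\sum\epsilon_m$ still diverges. The subsets $\{\|m\varrho-\gamma\|<\epsilon_m\}$ of $(\mathbb R/\mathbb Z)^2$ have measure $2\epsilon_m$. They are pairwise independent, because for $m\ne m'$ the map $(\varrho,\gamma)\mapsto(m\varrho-\gamma,m'\varrho-\gamma)$ preserves Haar measure. So almost every $(\varrho_1,\gamma_1)$ lies in infinitely many of them, for every $K$. For large $K$ we have $t_{1m}\le Km$, and (\ref{lower}), (\ref{dioph}) give
\[
\A(t_{1m})\ge\kappa\epsilon_m^{-2}\ge\kappa K^2\Psi(t_{1m})^2
\]
for infinitely many $m$, with $\kappa$ independent of $K$.

Step 4: Part (v).

Number the parameters so that $\varrho_n$ is irrational, and fix $c$. By Step 2 there is a sequence $t\to\infty$ along which $\delta_{nn}(t)\to0$. By (\ref{close}), $\tilde\tau\to0$ at the points $(Z_{nn}(t),t)$.

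Consider the normalized rows which define $\tilde\tau$ at these points. For $k<n$ they converge to $c_k^{s_kr_k}E_k^{s_kr_k}$. By Lemma~\ref{lem:pos}, $D_{n-1}$ has a positive limit. So the matrices $L=L(t)$ of Lemma~\ref{lem:rank} converge to a matrix of rank two and have bounded right inverses. The last row has coefficient vector $d(t)c_n$, where the diagonal matrix $d(t)$ and its inverse are bounded.

Since $\tilde\tau=D_{n-1}|L(t)d(t)c_n|^2\to0$, there are $c_n'=c_n+o(1)$ with $L(t)d(t)c_n'=0$. For the parameters $(c_1,\dots,c_{n-1},c_n')$ the time $t$ is singular. Thus, for each $m$, the parameters with a singular time greater than $m$ are dense.

By Theorem~\ref{thm:global}, these parameters are interior points of
\[
\{c:\ \A(t)>m\Psi(t)\text{ for some }t>m\}.
\]
The intersection of these sets over $m$ is therefore residual. So is its intersection with the set of $c$ giving global solutions.
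\end{proof}

\begin{remark}
By (iv), almost every soliton has amplitude $o(t^2\log^{2+\epsilon}t)$ for every $\epsilon>0$, but not $O(t^2\log^2t)$. This is already so for $n=1$. In all the figures of \cite{Zhou} the ratios $\nu_j/\mu_j$ are rational.
\end{remark}

\begin{remark}
The exceptional times in Theorem~\ref{thm:unif} cannot be removed for all parameters. For a critical pair, $u_{jl}$ blows up periodically, while $u$ is global for almost every $c$. The rate $\chi$ is not claimed to be optimal. For resonant velocities we have proved Theorems~\ref{thm:loc}--\ref{thm:res}, but no growth law.
\end{remark}

\appendix
\section{Lemmas on the determinant $D$}

A row acts on pairs $(P,Q)$ of polynomials of degree less than $n$ through their coefficients. Thus $(e(p)|0)$ gives $P(p)$ and $(0|e(p))$ gives $Q(p)$. Directly from its definition, $D$ is symmetric in the rows, is unchanged when $h_k$ is replaced by $h_k^\sharp$, and is multiplied by $|\theta|^2$ when $h_k$ is multiplied by $\theta\in\mathbb C$.

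\begin{lemma}\label{lem:red}
Suppose that one row is $(e(\sigma)|0)$ and that both blocks of the other rows are linear combinations of vectors $e(p)$. Delete that row, lower $n$ by one, and multiply each $e(p)$ by $p-\sigma$ in the first block and by $p-\bar\sigma$ in the second. Then $D$ is unchanged.
\end{lemma}

\begin{proof}
Let the row be $h_1$. Use the basis $1,(p-\sigma)p^k$ for $P$ and the basis $1,(p-\bar\sigma)p^k$ for $Q$, where $0\le k\le n-2$. This change of basis has determinant one. The rows $h_1,h_1^\sharp$ become the unit vectors with indices $1$ and $n+1$. Expand along them.
\end{proof}

The next lemma is a qualitative form of \cite[Lemma 3]{Zhou}, with a different proof.

\begin{lemma}\label{lem:pos}
For every choice of signs, $F>0$ if $z=0$ or $\zeta=0$.
\end{lemma}

\begin{proof}
The rows have the form $(\theta_ke(\omega_k)\,|\,\theta_k'e(\varepsilon\omega_k))$ with $(\theta_k,\theta_k')\ne(0,0)$. Here $\varepsilon=1$, $\omega_k=s_kp_k$ if $z=0$, and $\varepsilon=-1$, $\omega_k=-r_kp_k$ if $\zeta=0$. Let $(P,Q)$ be annihilated by all $h_k$ and $h_k^\sharp$. After conjugating the second equation, this reads
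\[
\theta_kP(\omega_k)+\theta_k'Q(\varepsilon\omega_k)=0,\qquad
\theta_kQ^*(\omega_k)-\theta_k'P^*(\varepsilon\omega_k)=0 .
\]
So $S(p)=P(p)P^*(\varepsilon p)+Q(\varepsilon p)Q^*(p)$ vanishes at every $\omega_k$. Since $\overline{S(\varepsilon\bar p)}=S(p)$, it also vanishes at every $\varepsilon\bar\omega_k$. These $2n$ points are distinct and $\deg S\le2n-2$, so $S=0$. On the line $p=\varepsilon\bar p$ we have $S=|P(p)|^2+|Q(\bar p)|^2$. Hence $P=Q=0$, and $F\ne0$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $h_m=\sum c_m^{sr}E_m^{sr}$ with arbitrary $c_m\in\mathbb C^4$. Let $D_k=D(h_1,\dots,h_k)$, formed with $k$ in place of $n$, and let $D_0=1$. Where $D_{k-1}\ne0$,
\[
D_k=D_{k-1}\,|Lc_k|^2,
\]
where $L$ is a complex $2\times4$ matrix of rank two depending smoothly on $c_1,\dots,c_{k-1}$.
\end{lemma}

\begin{proof}
Since $D_{k-1}\ne0$, there is a unique pair $f_1=(P,Q)$, with $P$ monic of degree $k-1$ and $\deg Q<k-1$, which is annihilated by $h_m,h_m^\sharp$ for $m<k$. It depends smoothly on $c_1,\dots,c_{k-1}$. Put $f_2=(-Q^*,P^*)$. Every row $h$ satisfies $h^\sharp(f_1)=-\overline{h(f_2)}$ and $h^\sharp(f_2)=\overline{h(f_1)}$. So $f_2$ is annihilated by the same rows. Replacing the basis vectors $(p^{k-1},0)$, $(0,p^{k-1})$ by $f_1,f_2$ gives
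\[
D_k=D_{k-1}\big(|h_k(f_1)|^2+|h_k(f_2)|^2\big).
\]
Define $Lc_k=(h_k(f_1),h_k(f_2))^T$.

If $L$ had rank less than two, both components of some non-zero combination $f$ of $f_1,f_2$ would vanish at $\pm p_k$. Then $f=(p^2-p_k^2)\tilde f$, with $\tilde f\ne0$ of degree less than $k-1$. For $m<k$,
\[
0=h_m(f)=(p_m^2-p_k^2)h_m(\tilde f),\qquad 0=h_m^\sharp(f)=(\bar p_m^2-p_k^2)h_m^\sharp(\tilde f).
\]
The factors in parentheses are non-zero. So $\tilde f$ is annihilated by all these rows, which contradicts $D_{k-1}\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} C. Athorne and J. J. C. Nimmo, On the Moutard transformation for integrable partial differential equations, Inverse Problems 7 (1991) 809--826.
\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999) 981--1015.
\bibitem{Cas} J. W. S. Cassels, An Introduction to Diophantine Approximation, Cambridge University Press, 1957.
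\bibitem{CGS} F. Coppini, P. G. Grinevich and P. M. Santini, The periodic $N$ breather anomalous wave solution of the Davey-Stewartson equations; first appearance, recurrence, and blow up properties, arXiv:2308.12422.
\bibitem{GG} P. G\'erard and S. Grellier, The cubic Szeg\H o equation and Hankel operators, Ast\'erisque 389 (2017), arXiv:1508.06814.
\bibitem{GN} C. R. Gilson and J. J. C. Nimmo, A direct method for dromion solutions of the Davey-Stewartson equations and their asymptotic properties, Proc. R. Soc. Lond. A 435 (1991) 339--357.
\bibitem{HW} G. H. Hardy and E. M. Wright, An Introduction to the Theory of Numbers, 5th ed., Oxford University Press, 1979.
\bibitem{KM} A. Kazeykina and C. Mu\~noz, Dispersive estimates for rational symbols and local well-posedness of the nonzero energy NV equation. II, arXiv:1603.06600.
\bibitem{Niz} L. P. Nizhnik, Integration of multidimensional nonlinear equations by the method of the inverse problem, Sov. Phys. Dokl. 25 (1980) 706--708.
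\bibitem{Ohta} Y. Ohta, Pfaffian solutions for the Veselov-Novikov equation, J. Phys. Soc. Japan 61 (1992) 3928--3933.
\bibitem{TT} I. A. Taimanov and S. P. Tsarev, Two-dimensional rational solitons and their blow-up via the Moutard transformation, arXiv:0801.3225.
\bibitem{Unal} M. \"Unal, Asymptotic analysis of the 2-dimensional soliton solutions for the Nizhnik-Veselov-Novikov equations, Turkish J. Math. 38 (2014) 278--296.
\bibitem{VN} A. P. Veselov and S. P. Novikov, Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formulas and evolution equations, Sov. Math. Dokl. 30 (1984) 588--591.
\bibitem{Zhou} Z.-X. Zhou, Relation between hyperbolic Nizhnik-Novikov-Veselov equation and stationary Davey-Stewartson II equation, arXiv:0810.4767; Inverse Problems 25 (2009) 025003. Numbering follows the arXiv version.
\end{thebibliography}

\end{document}
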